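\documentclass[10pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dBL}{d_{\sf BL}}
\newcommand{\cto}{\rightrightarrows}
\newcommand{\hyp}[1]{\textnormal{(\textbf{A#1})}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}
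\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[A short proof for VEs on DGMs]{A Short Proof of the Mean Field Limit on Digraph Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field limit of a particle system on a large directed graph, dense or sparse, can be described by a Vlasov equation (VE) on a digraph measure (DGM). Kuehn and Xu showed (i) that this equation is well posed, and (ii) that for continuous DGMs its solution is approximated, uniformly over the vertices, by finite systems of ODEs. We give a short proof of both results. The characteristics are the fixed point of a contraction on a space of bounded functions. Each particle system is the fixed point of a perturbed contraction, and the perturbation has to be tested on only one continuous function, so that weak convergence of the data suffices. No coupling and no stability estimate for measure-valued solutions is needed. The convergence is uniform in time, and the two discretization parameters may tend to infinity independently. We also show by examples that two points in the original formulation have to be made precise.
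\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Networks of interacting units serve as models for synchronization, for the spread of diseases and for the formation of opinions. A typical example is
\begin{equation}\label{network}
\dot\phi_i=h_i(t,\phi_i)+\sum_{j=1}^N W_{ij}\,g(t,\phi_j,\phi_i),\qquad i=1,\dots,N,
\end{equation}
where $W_{ij}\ge0$ is the weight of the edge from $i$ to $j$. The Kuramoto model corresponds to $g(t,\psi,\phi)=\sin(\psi-\phi)$. For large $N$ one would like to replace \eqref{network} by an equation for the distribution of the states, its \emph{mean field limit} (MFL). For identical, all-to-all coupled units this is the classical \emph{Vlasov equation} (VE). In general the limit has to remember the graph. Kuehn and Xu \cite{KX} record the graph as a \emph{digraph measure} (DGM), which assigns to each point $x$ of a compact vertex space $X$ a finite measure $\eta_x$ on $X$ describing the neighbours of $x$. As $\eta_x$ may be singular, sparse graphs are included along with dense ones.

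The main result of \cite{KX} has two parts: the VE on a DGM is well posed, and its solution is a limit of finite particle systems. The purpose of this paper is to give a short proof of both.

\subsection{Brief review of MFL on graph limits}
The all-to-all case goes back to Braun and Hepp \cite{BH}, Dobrushin \cite{D} and Neunzert \cite{N}. Neunzert finds the solution as a fixed point in a space of curves of measures. His method was carried over to graphons in \cite{KM}, to graphops in \cite{GK}, to DGMs in \cite{KX} and to directed hypergraph measures in \cite{KX2}. Stochastic systems on DGMs are treated in \cite{KP}. A different approach to sparse graphs, with a different notion of convergence, is developed in \cite{JPS}. We refer to \cite{AP,PT} for surveys.

Alternatively, one can take as the unknown the map that sends the initial state of a particle to its trajectory. This idea is found in Tanaka \cite{T}, and for deterministic systems in the mean field characteristic flow of Golse \cite[Section~1.3]{G}. Chaintron and Diez \cite{CD} have extended it to networks described by DGMs. We follow this second route.

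\subsection{Contribution and main challenges}
Two features of the setting of \cite{KX} need care. First, the data are only continuous in the vertex variable, and the DGMs are approximated only weakly. The interaction term is therefore not Lipschitz in the DGM. We avoid the need for such an estimate by applying the discretized operator to the characteristic flow of the \emph{limit}, a single continuous function on a compact space.

Second, the vector fields are only locally Lipschitz, and a compact invariant set $Y$ is given for the limit equation but not for its discretizations. We truncate the limit equation by projecting onto $Y$, and the particle systems by projecting onto a larger set. Uniform convergence of trajectories then shows that the second truncation is eventually inactive.

\subsection{Comparison with works in the literature}
\begin{itemize}
\item The proof in \cite{KX} establishes continuity in the vertex variable, and continuous dependence on the initial measure, on $h$ and on the DGM, by separate estimates. The last of these uses a Lipschitz regularization and a quadratic Gronwall inequality. The estimates are then combined through two auxiliary solutions. Here all of this is replaced by Proposition~\ref{prop-main}. We use no result of \cite{KX}.
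\item The closest work in method is \cite{CD}, and our fixed point in a space of bounded measurable maps is of the same kind as in \cite[Theorem~3.1]{CD}. The abstract MFL there \cite[Corollary~3.2]{CD} comes from two further Gronwall estimates, which assume a drift that is Lipschitz in the graph parameter and in the labelled input. Applications to networks then need additional arguments. That framework allows noise and adaptive weights, and yields rates. For the theorem of \cite{KX} we need neither estimate.
\item Testing a discretized operator on the exact solution is the classical argument for Nystr\"om's method \cite[Chapter~4]{At}. It is also used for continuum limits of networks \cite{M,PT}. The weighted norm below is Bielecki's \cite{Bi}, the invariance argument is that of Nagumo and Bony \cite{Na,Bo}, and Lemma~\ref{le-transport} is a version of the usual duality argument for continuity equations \cite[Section~8.1]{AGS}.
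\end{itemize}
Thus the ingredients are known. Our contribution is to combine them so that the theorem of \cite{KX} follows from one contraction estimate and one passage to the limit under an integral.

\section{Overview of the main results}

\subsection{Summary of main results}

\subsubsection*{Assumptions}
Fix $\cT=[0,T]$, integers $d,r\ge1$ and a convex compact set $Y\subseteq\R^d$. Notation for spaces of measures is recalled in Section~\ref{sect-prelim}. A vector $\upsilon$ is an \emph{outer normal} at $\phi\in Y$ if $\upsilon\cdot(\psi-\phi)\le0$ for all $\psi\in Y$. A field $b\colon Y\to\R^d$ is \emph{inward} if $b(\phi)\cdot\upsilon\le0$ for all such pairs $(\phi,\upsilon)$.\footnote{This is Bony's condition. If $b$ is continuous and $Y$ has interior points, it suffices to check it where the unit normal is unique. Indeed, every outer normal is a non-negative combination of limits of such normals, by \cite[Theorem~25.6]{R} applied to the gauge of $Y$.}

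\smallskip\noindent\hyp{1} $X$ is a compact metric space with a Borel probability measure $\mu_X$.

\smallskip\noindent\hyp{2} For $\ell=1,\dots,r$, the map $g_\ell\colon\cT\times\R^d\times\R^d\to\R^d$ is continuous in $t$, and locally Lipschitz in $(\psi,\phi)$ uniformly in $t$.

\smallskip\noindent\hyp{3} The map $h\colon\cT\times X\times\R^d\to\R^d$ is Borel, continuous in $t$, and locally Lipschitz in $\phi$ uniformly in $(t,x)$.

\smallskip\noindent\hyp{4} $\eta^1,\dots,\eta^r\in\cB(X,\cM_+(X))$.

\smallskip\noindent\hyp{4}$'$ $\eta^1,\dots,\eta^r\in\cC(X,\cM_+(X))$.

\smallskip\noindent\hyp{5} The function $\rho_0\colon X\times Y\to\R_+$ is Borel, and $\rd\nu_{0,x}=\rho_0(x,\phi)\rd\phi$ defines an element $\nu_0$ of
\[
\cB_1=\Bigl\{\sigma\in\cB(X,\cM_+(Y))\colon\int_X\sigma_x(Y)\,\rd\mu_X(x)=1\Bigr\}.
\]

\noindent\hyp{5}$'$ \hyp{5} holds and $\nu_0\in\cC(X,\cM_+(Y))$.

\smallskip\noindent\hyp{6} For all $\sigma\in\cB_1$, $t\in\cT$ and $x\in X$, the field $V[\sigma](t,x,\cdot)$ is inward, where
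\[
V[\sigma](t,x,\phi)=h(t,x,\phi)+\sum_{\ell=1}^r\int_X\int_Y g_\ell(t,\psi,\phi)\,\rd\sigma_y(\psi)\,\rd\eta^\ell_x(y).
\]

\noindent\hyp{7} For each $t\in\cT$, $\sup_{\phi\in Y}|h(t,x,\phi)-h(t,y,\phi)|\to0$ as $\dist(x,y)\to0$.

\subsubsection*{Equation of characteristics}
Let $Z=\cT\times X\times Y$. We look for the position $u(t,x,\phi)$ at time $t$ of the particle at vertex $x$ that starts from $\phi$:
\begin{equation}\label{charac}
u(t,x,\phi)=\phi+\int_0^tV[\nu_s]\bigl(s,x,u(s,x,\phi)\bigr)\rd s,\qquad \nu_{t,x}=u(t,x,\cdot)_\#\nu_{0,x}.
\end{equation}

\begin{mainthm}\label{thA}
Assume \hyp{1}--\hyp{6}. Then \eqref{charac} has exactly one Borel solution $u\colon Z\to Y$.
\end{mainthm}

The VE on the DGMs $\eta^1,\dots,\eta^r$ is
\begin{equation}\label{VE}
\partial_t\rho+\operatorname{div}_\phi\bigl(\rho\,V[\nu_t]\bigr)=0,\qquad \rd\nu_{t,x}=\rho(t,x,\phi)\rd\phi,\qquad\rho(0,\cdot)=\rho_0.
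\end{equation}

\begin{mainthm}\label{thB}
Assume \hyp{1}--\hyp{6}. Then \eqref{VE} has a unique uniformly weak solution in the sense of Definition~\ref{def-weak}. Its measures $\nu_{t,x}$ are those of \eqref{charac}.
\end{mainthm}

A \emph{discretization} consists of a partition of $X$ into non-empty Borel cells $A_1,\dots,A_m$, points $x_i\in A_i$, weights $a_i,b_{\ell,i}\ge0$, and atoms $\varphi_{ij}\in Y$ and $y^\ell_{ij}\in X$ for $j=1,\dots,n$. It defines the step functions
\[
\widehat\nu_{0,x}=\frac{a_i}{n}\sum_{j=1}^n\delta_{\varphi_{ij}},\qquad
\widehat\eta^\ell_x=\frac{b_{\ell,i}}{n}\sum_{j=1}^n\delta_{y^\ell_{ij}},\qquad x\in A_i,
\]
and its \emph{error} is
\[
\err=\max_i\Diam A_i+d_\infty(\widehat\nu_0,\nu_0)+\sum_{\ell=1}^rd_\infty(\widehat\eta^\ell,\eta^\ell).
\]
The associated particle system is
\begin{equation}\label{ODE}
\dot\phi_{ij}=h(t,x_i,\phi_{ij})+\sum_{\ell=1}^r\sum_{p=1}^m\widehat\eta^\ell_{x_i}(A_p)\,\frac{a_p}{n}\sum_{q=1}^ng_\ell(t,\phi_{pq},\phi_{ij}),\qquad\phi_{ij}(0)=\varphi_{ij}.
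\end{equation}
Its empirical measures are $\widehat\nu_{t,x}=\frac{a_i}{n}\sum_{j}\delta_{\phi_{ij}(t)}$ for $x\in A_i$.

\begin{mainthm}\label{thC}
Assume \hyp{1}--\hyp{3}, \hyp{4}$'$, \hyp{5}$'$, \hyp{6} and \hyp{7}, and let $\nu$ be the solution of \eqref{VE}. Then $(t,x)\mapsto\nu_{t,x}$ is continuous. For every $\varepsilon>0$ there is $\varepsilon'>0$ such that, for every discretization with $\err<\varepsilon'$, the system \eqref{ODE} has a unique solution on $\cT$ and
\[
\sup_{t\in\cT}d_\infty(\widehat\nu_t,\nu_t)<\varepsilon.
\]
\end{mainthm}

In particular, for any family of discretizations with $\lim_m\limsup_n\err^{m,n}=0$, such as those of \cite{KX},
\begin{equation}\label{iterated}
\lim_{m\to\infty}\limsup_{n\to\infty}\,\sup_{t\in\cT}d_\infty(\widehat\nu^{m,n}_t,\nu_t)=0.
\end{equation}
Lemma~\ref{le-disc} provides families for which $m$ and $n$ may even tend to infinity independently.

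\begin{remark}\label{re-compare}
Theorems~\ref{thB} and~\ref{thC} are Theorems~B and~C of \cite{KX}, to whose arXiv version of July 2021 we refer throughout. The formulations compare as follows.
\begin{enumerate}
\item[(a)] Apart from the initial datum, the assumptions are those of \cite{KX}. We omit the embedding of $X$ in a Euclidean space and the integrability condition in \hyp{7}, and we make the measurability of $h$ explicit. In \cite{KX}, \hyp{6} is stated for curves $t\mapsto\sigma_t$, which is equivalent. The label \hyp{5} there only names this class of curves, so we have reused it.
\item[(b)] In \cite{KX}, $\rho_0$ is continuous in $x$ for a.e.\ $\phi$. Such a function is Borel after a change on a null set of $\phi$. The bound $\sup_x\nu_{0,x}(Y)<\infty$ in \hyp{5} is assumed in Theorem~C there and used in the proof of Theorem~B. Without it, $V$ can be infinite. Condition \hyp{5}$'$ is the case $t=0$ of the \emph{conclusion} of Theorem~C, so it excludes no case in which that theorem is true. It has to be assumed, because pointwise continuity of $\rho_0$ does not imply it. See Example~\ref{ex-initial}.
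\item[(c)] We require a weak solution to conserve mass at every vertex, whereas \cite{KX} normalizes only the $\mu_X$-average of the masses. Conservation is automatic if test functions need not vanish on $\partial Y$, and the uniqueness proof in \cite{KX} does use such functions. Without it, uniqueness is false (Example~\ref{ex-unique}).
\item[(d)] The system \eqref{ODE} is the one computed in Step~I of the proof of Theorem~C in \cite{KX}. The system displayed there has some indices and arguments interchanged. The limit is printed there as $n\to\infty$, while the proof concerns the iterated limit, which we state as \eqref{iterated}.
\end{enumerate}
\end{remark}

\subsection{Brief description of methods}
We write \eqref{charac} as $u=\cI u$, where $\cI$ is a $\frac12$-contraction for a weighted supremum norm. A sequence of discretizations gives operators $\cI_k$ of the same form, whose fixed points $u_k$ contain the solutions of \eqref{ODE}. Hence
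\[
\|u_k-u\|\le2\|\cI_ku-\cI u\|.
\]
For any continuous $v\colon Z\to Y$, weak convergence of the data implies that $\cI v$ is continuous and that $\cI_kv\to\cI v$ uniformly. The first fact makes $u$ continuous. The second, with $v=u$, then gives $u_k\to u$.

\subsection*{Outline of the paper}
Section~\ref{sect-prelim} contains notation and a lemma on convergence. Sections~\ref{sect-VE} and~\ref{sect-approx} state the auxiliary results on the VE and on discretizations, which are proved in the appendices. Section~\ref{sect-disc} gives the two examples mentioned above. The theorems are proved in Section~\ref{sect-proof}.

\section{Preliminaries}\label{sect-prelim}

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm. (Using the $\ell_1$-norm, as in \cite{KX}, changes only constants.) The spaces of bounded Borel maps and of continuous maps from $P$ to $E$ are $\cB(P,E)$ and $\cC(P,E)$. The image of a measure $\sigma$ under a map $f$ is $f_\#\sigma$.

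For a convex compact $K\subseteq\R^d$, let $\pi_K$ be the nearest point projection onto $K$. It is $1$-Lipschitz. The vector $\phi-\pi_Y\phi$ is an outer normal at $\pi_Y\phi$, and it is the gradient of the $\cC^1$ function $\frac12\dist(\phi,Y)^2$.

\subsection*{Measure metrics}
For a compact metric space $K$, let $\cM_+(K)$ be the set of finite positive Borel measures on $K$, with the metric
\[
\dBL(\sigma,\sigma')=\sup\Bigl\{\int f\,\rd(\sigma-\sigma')\colon\|f\|_\infty+\operatorname{Lip}(f)\le1\Bigr\}.
\]
This metric induces weak convergence \cite[Theorem~8.3.2]{B}, and it bounds $|\sigma(K)-\sigma'(K)|$. It does not change when $K$ is enlarged, since Lipschitz functions extend with the same bounds. For measure-valued maps on $X$ we put $d_\infty(\sigma,\sigma')=\sup_x\dBL(\sigma_x,\sigma'_x)$. If $\kappa\in\cB(P,\cM_+(K))$ and $f$ is bounded and Borel, then $p\mapsto\int f(p,z)\rd\kappa_p(z)$ is Borel, by a monotone class argument. We use this without comment.

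\subsection*{Continuous convergence}
For maps from a compact metric space $P$ to a metric space, we write $f_k\cto f$ if $f$ is continuous and $f_k\to f$ uniformly. The $f_k$ need not be continuous. The following facts are classical.

\begin{lemma}\label{le-cc}
Let $P$ and $K$ be compact metric spaces.
\begin{enumerate}
\item[\textnormal{(i)}] $f_k\cto f$ on $P$ if and only if $f_k(p_k)\to f(p)$ whenever $p_k\to p$.
\item[\textnormal{(ii)}] If $f_k\cto f$ in $\cB(P\times K,\R^d)$ and $\kappa_k\cto\kappa$ in $\cB(P,\cM_+(K))$, then
\[
\int_Kf_k(p,z)\,\rd\kappa_{k,p}(z)\cto\int_Kf(p,z)\,\rd\kappa_p(z)\quad\text{as functions of }p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity is clear. Assume the sequential condition. It passes to subsequences of $(f_k)$, as one sees by filling the gaps with $p$. Given $p_j\to p$, pointwise convergence provides $k_1<k_2<\cdots$ with $\dist(f_{k_j}(p_j),f(p_j))\to0$. Hence $f(p_j)\to f(p)$, and $f$ is continuous. If the convergence were not uniform, compactness would give $p_j\to p$ and $k_1<k_2<\cdots$ with $f_{k_j}(p_j)$ and $f(p_j)$ at a distance bounded below. But both tend to $f(p)$.

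(ii) Let $p_k\to p$. Then $f_k(p_k,\cdot)$ converges uniformly to the continuous function $f(p,\cdot)$, and $\kappa_{k,p_k}\to\kappa_p$ weakly, in particular with bounded masses. So the integrals converge, and (i) applies.
\end{proof}

\section{Vlasov equation on the DGMs}\label{sect-VE}

Throughout this section we assume \hyp{1}--\hyp{6}.

\subsection{Characteristic equation}
Let $Q=\{\phi\in\R^d\colon\dist(\phi,Y)\le1\}$. As $Q$ is convex and compact, there is $L>0$ such that $h$ and all $g_\ell$ are $L$-Lipschitz in each state variable on $Q$, uniformly in the other variables. Put
\[
M=1+\sup_x\nu_{0,x}(Y)+\sup_x\sum_\ell\eta^\ell_x(X),\qquad\Lambda=L(1+2M^2).
\]

\begin{lemma}\label{le-inward}
\begin{enumerate}
\item[\textnormal{(i)}] Let $b(t,\cdot)$ be inward for each $t$. A $\cC^1$ solution of $\dot z=b(t,\pi_Yz)$ with $z(0)\in Y$ remains in $Y$ for $t\ge0$.
\item[\textnormal{(ii)}] The $g_\ell$ are bounded on $\cT\times Q\times Q$, and $h$ is bounded on $\cT\times X\times Q$.
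\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-inward}.

To treat the VE and the particle systems together, call $D=(\widetilde\eta,\sigma,\xi)$ a \emph{datum} if $\widetilde\eta\in\cB(X,\cM_+(X))^r$, $\sigma\in\cB(X,\cM_+(Y))$, the map $\xi\colon X\to X$ is Borel, and
\[
\sum_\ell\widetilde\eta^\ell_x(X)\le M,\qquad\sigma_x(Y)\le M\qquad\text{for all }x\in X.
\]
For a Borel map $v\colon Z\to Q$ define
\begin{align*}
F_Dv(s,x,\phi)&=h\bigl(s,\xi(x),v(s,x,\phi)\bigr)\\
&\quad+\sum_{\ell=1}^r\int_X\int_Yg_\ell\bigl(s,v(s,y,\psi),v(s,x,\phi)\bigr)\rd\sigma_y(\psi)\,\rd\widetilde\eta^\ell_x(y),\\
\cI_Dv(t,x,\phi)&=\phi+\int_0^tF_Dv(s,x,\phi)\,\rd s.
\end{align*}
By Lemma~\ref{le-inward}(ii), $|F_Dv|\le C$ with $C$ independent of $D$ and $v$. For the datum $D_*=(\eta,\nu_0,\mathrm{id})$ we write $F$ and $\cI$. Then \eqref{charac} is the equation $u=\cI u$. We say that $D_k=(\eta_k,\sigma_k,\xi_k)\to D_*$ if all components converge uniformly on $X$. We equip $\cB(Z,\R^d)$ with the complete norm
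\[
\|v\|=\sup_{(t,x,\phi)\in Z}\mathrm e^{-2\Lambda t}|v(t,x,\phi)|,
\]
which is equivalent to the supremum norm.

\begin{proposition}\label{prop-main}
\begin{enumerate}
\item[\textnormal{(i)}] For every datum $D$ and all Borel $v,v'\colon Z\to Q$,
\[
\|\cI_Dv-\cI_Dv'\|\le\tfrac12\|v-v'\|.
\]
\item[\textnormal{(ii)}] Assume also \hyp{4}$'$, \hyp{5}$'$ and \hyp{7}. If $v\colon Z\to Y$ is continuous and $D_k\to D_*$, then $\cI_{D_k}v\cto\cI v$. In particular, $\cI v$ is continuous.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app-main}. By (i), for $K=Y$ and for $K=Q$ the map $v\mapsto\cI_D(\pi_K\circ v)$ is a contraction of $\cB(Z,\R^d)$. It has a unique fixed point, which lies in every closed subspace that the map preserves.

\subsection{VE}
By \hyp{5}, $Y$ has positive Lebesgue measure. Being convex, it has interior points and its boundary is a null set.

\begin{definition}\label{def-weak}
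A Borel function $\rho\colon Z\to\R_+$ is a \emph{uniformly weak solution} of \eqref{VE} if the measures $\rd\nu_{t,x}=\rho(t,x,\phi)\rd\phi$ start from $\nu_0$ and satisfy the following.
\begin{enumerate}
\item[(i)] $\nu_{t,x}(Y)=\nu_{0,x}(Y)$ for all $t$ and $x$.
\item[(ii)] For each $f\in\cC(Y,\R)$, the map $t\mapsto\int f\rd\nu_{t,x}$ is continuous, uniformly in $x$.
\item[(iii)] For each $x$, the curve $\sigma_t=\nu_{t,x}$ and the field $b(t,\phi)=V[\nu_t](t,x,\phi)$ satisfy
\begin{equation}\label{weak}
\int_0^T\!\!\int_Y(\partial_tw+b\cdot\nabla_\phi w)\,\rd\sigma_t\,\rd t+\int_Yw(0,\cdot)\,\rd\sigma_0=0
\end{equation}
for all $\cC^1$ functions $w$ with compact support in $[0,T)\times\inte Y$.
\end{enumerate}
Two solutions are identified if they define the same measures $\nu_{t,x}$ for all $(t,x)$.
\end{definition}

The link between \eqref{weak} and characteristics is a linear statement.

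\begin{lemma}\label{le-transport}
Let $b\colon\cT\times Y\to\R^d$ be continuous, Lipschitz in $\phi$ uniformly in $t$, and inward for each $t$. Let $S_t$ be the flow of $\dot z=b(t,\pi_Yz)$ from time $0$ to time $t$, and let $\sigma_0\in\cM_+(Y)$ be absolutely continuous.
\begin{enumerate}
\item[\textnormal{(i)}] The measures $(S_t)_\#\sigma_0$ lie in $\cM_+(Y)$, are absolutely continuous, and satisfy \eqref{weak}.
\item[\textnormal{(ii)}] Every weakly continuous curve of absolutely continuous measures $\sigma_t\in\cM_+(Y)$ that starts from $\sigma_0$ and satisfies \eqref{weak} has $\sigma_t\ge(S_t)_\#\sigma_0$ for all $t$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-transport}.

\section{Approximation of time-dependent solutions of VE}\label{sect-approx}

A discretization with $\err\le1$ defines the datum
\begin{equation}\label{datum}
D=(\widehat\eta,\widehat\nu_0,\xi),\qquad\xi(x)=x_i\quad\text{for }x\in A_i.
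\end{equation}
If $\err\to0$ along a sequence of discretizations, then these data converge to $D_*$. It remains to see that such sequences exist. Since $X$ is compact, it has Borel partitions into at most $m$ cells whose maximal diameter tends to $0$ as $m\to\infty$.

\begin{lemma}\label{le-disc}
Assume \hyp{1}, \hyp{4}$'$ and \hyp{5}$'$. Take any such partitions and any points $x_i\in A_i$. Let $a_i$ lie between the infimum and the supremum of $\nu_{0,x}(Y)$ over $A_i$, and let $b_{\ell,i}$ lie between those of $\eta^\ell_x(X)$. Then the atoms can be chosen so that $\err^{m,n}\to0$ as $\min\{m,n\}\to\infty$.
\end{lemma}

The proof is in Appendix~\ref{app-disc}. The weights in \cite{KX} are $\mu_X$-averages over the cells, or values at $x_i$ on null cells, so they are of this form.

\section{Discussion and outlooks}\label{sect-disc}

The following examples justify Remark~\ref{re-compare}(b) and (c). In both, $X=[0,1]$ with Lebesgue measure, $Y=[-1,1]$, $r=1$, $h=0$ and $g(t,\psi,\phi)=-\phi$. Then $V[\sigma](t,x,\phi)=-\phi\int\sigma_y(Y)\rd\eta_x(y)$, so \hyp{6} holds for every DGM.

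\begin{example}\label{ex-unique}
Let $\eta_x=\delta_0$, $\rho_0=\frac12$ and $T=\frac12$. The solution of Theorem~\ref{thB} is $\rho=\frac12\mathrm e^t\mathbf 1_{\{|\phi|\le\mathrm e^{-t}\}}$. Now put
\[
\widetilde\rho(t,0,\phi)=\frac1{2(1-t)},\qquad
\widetilde\rho(t,x,\phi)=\frac{\mathbf 1_{\{|\phi|\le1-t\}}}{2(1-t)}\quad\text{for }x>0.
\]
Its velocity field is $-\phi/(1-t)$. It satisfies (ii) and (iii) of Definition~\ref{def-weak}, and $\iint\widetilde\rho\,\rd\phi\,\rd\mu_X=1$ at all times. Yet it differs from $\rho$ at \emph{every} vertex for $t>0$. Mass enters through $\partial Y$ at the vertex $0$, which is negligible for $\mu_X$ but not for $\eta_x$.
\end{example}

\begin{example}\label{ex-initial}
Let $\beta$ be a continuous probability density supported in $[\frac12,1]$, and let $0<\gamma<2$. With a normalizing constant $c$, put $\rho_0(0,\phi)=c$ and
\[
\rho_0(x,\phi)=c\bigl(1+x^{-\gamma}\beta(\phi/x)\bigr)\quad\text{for }x>0.
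\]
This function is continuous in $x$ for every $\phi$. The mass $\nu_{0,x}(Y)$ is $2c$ for $x=0$ and $c(2+x^{1-\gamma})$ for $x>0$. For $\gamma=1$ the masses are bounded, but $\nu_0$ is discontinuous at $0$. For $\gamma=\frac32$ and $\rd\eta_x=y^{-1/2}\rd y$, the field $V[\nu_0]$ is infinite for $\phi\neq0$.
\end{example}

If $\rho_0$ is continuous in $x$ for a.e.\ $\phi$, then by Scheff\'e's lemma \hyp{5}$'$ holds exactly when $x\mapsto\nu_{0,x}(Y)$ is continuous. This covers, for instance, bounded densities and fibers of mass one.

Densities are needed only in Theorem~\ref{thB}. The proofs of Theorems~\ref{thA} and~\ref{thC} apply unchanged to any continuous $\nu_0\in\cB_1$, with $\nu$ defined by \eqref{charac}. On the other hand, our argument gives no rate of convergence, and it does not address the approximation of general discontinuous DGMs.

\section{Proofs of main results}\label{sect-proof}

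\subsection{Proof of Theorem~\ref{thA}}
Let $u$ be the fixed point of $v\mapsto\cI(\pi_Y\circ v)$, and put $\sigma_{t,x}=(\pi_Y\circ u(t,x,\cdot))_\#\nu_{0,x}$. Then $\sigma_t\in\cB_1$. Since $u$ is $C$-Lipschitz in $t$, dominated convergence shows that $F(\pi_Y\circ u)$ is continuous in time. So $z=u(\cdot,x,\phi)$ is a $\cC^1$ solution of
\[
\dot z=V[\sigma_t](t,x,\pi_Yz),\qquad z(0)=\phi\in Y.
\]
By \hyp{6} and Lemma~\ref{le-inward}(i), $u$ takes values in $Y$. Hence $u=\cI u$. Any other Borel solution with values in $Y$ is a fixed point of the same contraction.\qed

\subsection{Proof of Theorem~\ref{thB}}
Suppose that a curve $\nu_t\in\cB_1$ satisfies (i) and (ii) of Definition~\ref{def-weak}. For each $x$, the field $b=V[\nu_t](t,x,\cdot)$ is continuous in $t$ by dominated convergence, $\Lambda$-Lipschitz in $\phi$, and inward by \hyp{6}. So Lemma~\ref{le-transport} applies to it. Denote its flow by $S^x_t$.

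\emph{Existence.} Let $u$ and $\nu$ be as in \eqref{charac}. Condition (i) is clear, and (ii) holds because $u$ is $C$-Lipschitz in $t$ and the masses are at most $M$. By \eqref{charac}, $u(t,x,\cdot)=S^x_t$ on $Y$. Lemma~\ref{le-transport}(i) now gives absolute continuity and (iii). For a jointly Borel density, take the limit as $k\to\infty$ of $\nu_{t,x}(B_k)/\operatorname{vol}(B_k)$, where $B_k$ is the ball of radius $1/k$ about $\phi$, and take $0$ where there is no finite limit. This is a density by Lebesgue's differentiation theorem.

\emph{Uniqueness.} Let $\nu$ come from any uniformly weak solution. The map $v(t,x,\phi)=S_t^x\phi$ is Borel on $Z$, being a limit of Picard iterates, and it takes values in $Y$ by Lemma~\ref{le-inward}(i). Lemma~\ref{le-transport}(ii) gives $\nu_{t,x}\ge v(t,x,\cdot)_\#\nu_{0,x}$. The two sides have the same mass, so they are equal. Thus $v$ solves \eqref{charac}, and $v=u$ by Theorem~\ref{thA}.\qed

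\subsection{Proof of Theorem~\ref{thC}}
Take any sequence of discretizations with $\err\to0$; one exists by Lemma~\ref{le-disc}. It suffices to show that \eqref{ODE} is uniquely solvable on $\cT$ for large $k$, and that the empirical measures satisfy $\widehat\nu^k\cto\nu$ on $\cT\times X$. Let $D_k\to D_*$ be the data \eqref{datum}, and let $u_k$ be the fixed point of $v\mapsto\cI_{D_k}(\pi_Q\circ v)$.

\emph{Step I. The flow $u$ is continuous.} By Proposition~\ref{prop-main}(ii), the contraction $v\mapsto\cI(\pi_Y\circ v)$ preserves the closed subspace $\cC(Z,\R^d)$. So its fixed point $u$ lies in this subspace.

\emph{Step II. The flows converge.} Since $\pi_Q\circ u=u=\cI u$, Proposition~\ref{prop-main}(i) gives
\[
\|u_k-u\|\le\|\cI_{D_k}(\pi_Q\circ u_k)-\cI_{D_k}u\|+\|\cI_{D_k}u-\cI u\|\le\tfrac12\|u_k-u\|+\|\cI_{D_k}u-\cI u\|.
\]
The last term tends to $0$ by Step~I and Proposition~\ref{prop-main}(ii). Hence $u_k\cto u$. As $u$ takes values in $Y$, for large $k$ the map $u_k$ takes values in $Q$, and then $u_k=\cI_{D_k}u_k$.

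\emph{Step III. The particles follow $u_k$.} Fix such a $k$. The maps $v(t,x,\phi)$ that are constant in $x$ on each cell form a closed subspace. It is preserved by $v\mapsto\cI_{D_k}(\pi_Q\circ v)$, because $D_k$ is constant on each cell. So $u_k$ lies in it. Put $\phi_{ij}(t)=u_k(t,x_i,\varphi_{ij})$. For $y\in A_p$ we then have
\[
u_k(t,y,\cdot)_\#\widehat\nu^k_{0,y}=\frac{a_p}{n}\sum_{q=1}^n\delta_{\phi_{pq}(t)}.
\]
Therefore the equation $u_k=\cI_{D_k}u_k$, evaluated at $(t,x_i,\varphi_{ij})$, is the integral form of \eqref{ODE}. This solution is unique because \eqref{ODE} is locally Lipschitz, and the displayed measure is $\widehat\nu^k_{t,y}$.

\emph{Step IV. The measures converge.} Let $f\in\cC(Q,\R)$. By Step~II and Lemma~\ref{le-cc}(ii),
\[
\int f\,\rd\widehat\nu^k_{t,x}=\int_Yf\bigl(u_k(t,x,\phi)\bigr)\rd\widehat\nu^k_{0,x}(\phi)\cto\int_Yf\bigl(u(t,x,\phi)\bigr)\rd\nu_{0,x}(\phi)=\int f\,\rd\nu_{t,x}
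\]
on $\cT\times X$. So $\widehat\nu^k_{t_k,x_k}\to\nu_{t,x}$ weakly whenever $(t_k,x_k)\to(t,x)$. By Lemma~\ref{le-cc}(i), $\widehat\nu^k\cto\nu$ as maps into $(\cM_+(Q),\dBL)$. This gives both the continuity of $\nu$ and the uniform convergence.\qed

\appendix

\section{Proof of Lemma~\ref{le-inward}}\label{app-inward}
(i) Since $z-\pi_Yz$ is an outer normal at $\pi_Yz$,
\[
\frac{\rd}{\rd t}\,\tfrac12\dist(z,Y)^2=(z-\pi_Yz)\cdot b(t,\pi_Yz)\le0.
\]

(ii) By \hyp{2}, each $g_\ell$ is jointly continuous, hence bounded on compact sets. The field $b=V[\nu_0](t,x,\cdot)$ is inward and $\Lambda$-Lipschitz on $Y$. Given $\phi\in Y$, let $\upsilon=b(\phi)$ and let $\psi\in Y$ maximize $\upsilon\cdot\psi$. Then $\upsilon$ is an outer normal at $\psi$, so
\[
|\upsilon|^2\le\upsilon\cdot\bigl(b(\phi)-b(\psi)\bigr)\le|\upsilon|\,\Lambda\Diam Y.
\]
Thus $V[\nu_0]$ is bounded on $Z$, and so is $h$. The Lipschitz bound extends this from $Y$ to $Q$.\qed

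\section{Proof of Proposition~\ref{prop-main}}\label{app-main}
(i) The Lipschitz and mass bounds give
\[
|F_Dv-F_Dv'|(s,x,\phi)\le L(1+2M^2)\,\mathrm e^{2\Lambda s}\|v-v'\|=\Lambda\mathrm e^{2\Lambda s}\|v-v'\|.
\]
Integrate, and use $\int_0^t\Lambda\mathrm e^{2\Lambda s}\rd s\le\frac12\mathrm e^{2\Lambda t}$.

(ii) Write $D_k=(\eta_k,\sigma_k,\xi_k)$, so that $\eta_k^\ell\cto\eta^\ell$ and $\sigma_k\cto\nu_0$. Fix $s\in\cT$. The function $(y,\theta,\psi)\mapsto g_\ell(s,v(s,y,\psi),\theta)$ is continuous on $X\times Y\times Y$. Applying Lemma~\ref{le-cc}(ii) first to the inner and then to the outer integral, we obtain
\[
\int_X\!\int_Yg_\ell\bigl(s,v(s,y,\psi),\theta\bigr)\rd\sigma_{k,y}(\psi)\,\rd\eta^\ell_{k,x}(y)\cto\int_X\!\int_Yg_\ell\bigl(s,v(s,y,\psi),\theta\bigr)\rd\nu_{0,y}(\psi)\,\rd\eta^\ell_x(y)
\]
as functions of $(x,\theta)\in X\times Y$. By \hyp{3} and \hyp{7}, also $h(s,\xi_k(x),\theta)\cto h(s,x,\theta)$ on $X\times Y$.

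Now let $(t_k,x_k,\phi_k)\to(t,x,\phi)$ in $Z$. Substituting $\theta=v(s,x_k,\phi_k)\to v(s,x,\phi)$ gives $F_{D_k}v(s,x_k,\phi_k)\to Fv(s,x,\phi)$ for every $s$. These functions are bounded by $C$, so $\cI_{D_k}v(t_k,x_k,\phi_k)\to\cI v(t,x,\phi)$ by dominated convergence. Lemma~\ref{le-cc}(i) concludes the proof.\qed

\section{Proof of Lemma~\ref{le-transport}}\label{app-transport}
The field $b(t,\pi_Y\phi)$ is bounded, continuous and globally Lipschitz in $\phi$. By standard ODE theory, $S_t$ is a homeomorphism of $\R^d$, and both $S_t\phi$ and $S_t^{-1}\phi$ are Lipschitz in $(t,\phi)$. Lemma~\ref{le-inward}(i) gives $S_tY\subseteq Y$. Since $S_t$ is open, also $S_t(\inte Y)\subseteq\inte Y$.

(i) The Lipschitz map $S_t^{-1}$ sends null sets to null sets, so $(S_t)_\#\sigma_0$ is absolutely continuous. Integrating $\frac{\rd}{\rd t}w(t,S_t\phi)$ with respect to $\rd t\,\rd\sigma_0(\phi)$ gives \eqref{weak}.

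(ii) The identity \eqref{weak} extends to Lipschitz functions $w$ with compact support in $[0,T)\times\inte Y$. To see this, extend $w$ by $w(0,\cdot)$ for $t<0$ and by $0$ for $t>T$, and mollify. By Rademacher's theorem $w$ is differentiable a.e. The derivatives of the mollifications converge to those of $w$ boundedly and a.e., and the measure $\rd\sigma_t\,\rd t$ is absolutely continuous.

Take $\chi\in\cC^1_c([0,T))$ and $\zeta\in\cC^1_c(\inte Y)$, and let $w(t,\phi)=\chi(t)\zeta(S_t^{-1}\phi)$. This function is Lipschitz. Its support lies in $\{(t,S_t\phi)\colon t\in\supp\chi,\ \phi\in\supp\zeta\}$, a compact subset of $[0,T)\times\inte Y$. Differentiating $w(t,S_t\phi)=\chi(t)\zeta(\phi)$ in $t$ shows that
\[
\partial_tw+b\cdot\nabla_\phi w=\chi'(t)\,\zeta(S_t^{-1}\phi)
\]
at every point of $(0,T)\times Y$ where $w$ is differentiable. So the continuous function $e(t)=\int\zeta\circ S_t^{-1}\,\rd\sigma_t$ satisfies $\int_0^T\chi'e\,\rd t+\chi(0)e(0)=0$ for all $\chi$, and is therefore constant. As $\zeta$ is arbitrary, $(S_t^{-1})_\#\sigma_t$ and $\sigma_0$ agree on $\inte Y$. Since $\sigma_0(\partial Y)=0$, this gives $(S_t^{-1})_\#\sigma_t\ge\sigma_0$. Now apply $(S_t)_\#$.\qed

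\section{Proof of Lemma~\ref{le-disc}}\label{app-disc}
Partition $Y$ into non-empty Borel sets $B_1,\dots,B_N$ of diameter at most $\varepsilon$, where $N=N(\varepsilon)$. Given a probability measure $\lambda$ on $Y$, place $\lfloor n\lambda(B_k)\rfloor$ atoms in $B_k$ for each $k$. Fewer than $N$ of the $n$ atoms remain, and we place them anywhere. The resulting empirical measure is within $\varepsilon+2N/n$ of $\lambda$ in $\dBL$. Letting $\varepsilon\to0$ slowly with $n$, we obtain a bound $\gamma_n\to0$ that does not depend on $\lambda$.

Choose the $\varphi_{ij}$ in this way for $\lambda=\nu_{0,x_i}/\nu_{0,x_i}(Y)$, and arbitrarily if $\nu_{0,x_i}=0$. Let $\omega_m$ be the supremum of $\dBL(\nu_{0,x},\nu_{0,x'})$ over $x,x'$ in a common cell. Then $\omega_m\to0$ by uniform continuity. For $x\in A_i$,
\[
\dBL(\nu_{0,x},\widehat\nu_{0,x})\le\dBL(\nu_{0,x},\nu_{0,x_i})+M\gamma_n+|a_i-\nu_{0,x_i}(Y)|\le2\omega_m+M\gamma_n.
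\]
The same argument, with $X$ in place of $Y$, applies to each $\eta^\ell$.\qed

\end{document}
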